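\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\Ab}{\mathbb{A}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Zc}{\mathcal{Z}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{\mathsf{Sing}}
\DeclareMathOperator{\Tot}{\mathsf{Tot}}
\DeclareMathOperator{\Map}{\mathsf{Map}}
\DeclareMathOperator{\Isom}{\mathsf{Isom}}
\DeclareMathOperator{\SH}{\mathsf{SH}}
\DeclareMathOperator{\GW}{GW}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

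\title{Adelic Uniformisation Beyond Special Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Groechenig's adelic descent theorem extends Weil's description of $G$-bundles on curves to all Noetherian schemes, provided that $G$ is special. For a general split reductive group, adelic cocycles classify the torsors which have a point over every residue field. On smooth varieties these torsors are Zariski-locally trivial, by the Grothendieck--Serre conjecture. On singular varieties they need not be. We determine the obstruction: over an arbitrary semilocal ring, such a torsor is trivial if and only if it is split by finite \'etale covers of coprime degrees. This includes the group $E_8$, for which Serre's question on zero-cycles of degree one is open over fields. In characteristic $0$ we deduce that the obstruction is a finite list of \'etale cohomology classes, of degrees $3$ and $5$ for $E_8$. Hence Gersten injectivity for \'etale cohomology implies the Grothendieck--Serre property for pointwise trivial torsors under all split groups, with no regularity assumption.
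\end{abstract}

\tableofcontents

\section*{Introduction}

Let $X$ be a smooth projective curve over an algebraically closed field. We write $F$ for its function field, $\Ab$ for its ring of ad\`eles, and $\mathbb{O}\subset\Ab$ for the integral ad\`eles. The following description of principal bundles goes back to Weil.

\begin{theorem}[Weil]
For a reductive group $G$, the groupoid of $G$-torsors on $X$ is equivalent to $[G(F)\backslash G(\Ab)/G(\mathbb{O})]$.
\end{theorem}

Two facts enter this statement: torsors can be glued from adelic data, and torsors are locally trivial. Groechenig \cite{Gro} proved the first for every Noetherian scheme $X$, using Beilinson's co-simplicial ring $\Ab_X^\bullet$. He deduced that $G$-torsors are classified by the groupoid $[G(\Ab^1_X)^{\mathrm{cocycle}}/G(\Ab^0_X)]$ when $G$ is special, in which case the second fact is automatic. The present article is about the second fact for the remaining split groups.

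We call a torsor \emph{pointwise trivial} if it is trivial over the residue field of every point of the base. These are the torsors which adelic cocycles classify in general (Proposition \ref{prop:cocycles}). For regular $X$, their Zariski-local triviality is the conjecture of Grothendieck and Serre. It was proven over fields by Fedorov--Panin \cite{FP} and Panin \cite{Pan}. The unramified case is due to \v{C}esnavi\v{c}ius \cite{Ces} for quasi-split groups, to \v{C}esnavi\v{c}ius--Fedorov \cite{CF} for isotropic groups, and to Liu \cite{Liu} in general. For singular $X$ the statement is false, already at an ordinary double point of a surface (Example \ref{ex:node}). Our main result says exactly when it holds.

A torsor over a ring $A$ is said to have \emph{index one} if it becomes trivial over finite \'etale $A$-algebras $A_1,\dots,A_r$ whose ranks are constant and have greatest common divisor $1$.

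\begin{theorem}[Local Triviality]\label{thm:main}
Let $A$ be a semilocal ring, and $G$ a split reductive group. A $G$-torsor over $A$ is trivial if and only if it is pointwise trivial and has index one.
\end{theorem}

There is no condition on the singularities or the characteristic of $A$. In characteristic $0$ the index can be read off from \'etale cohomology. We state the result here for $E_8$, and refer to Theorem \ref{thm:invariants} for the other types.

\begin{theorem}\label{thm:E8}
Let $A$ be a semilocal $\Q$-algebra, and $E$ a torsor over $A$ under the split group $E_8$. The invariants of Rost and Semenov give a class $r(E)\in H^3(A,\mu_{60}^{\otimes2})$ and, if $r(E)=0$, a class $u(E)\in H^5(A,\Z/2)$. The torsor $E$ is trivial if and only if it is pointwise trivial and both classes vanish.
\end{theorem}

The introduction of \cite{CF} raises the hope of deducing the Grothendieck--Serre conjecture from its abelian counterpart, Gersten injectivity, and describes this as out of reach. For split groups in characteristic $0$ we obtain such an implication, and it applies to singular rings. Let $\Pi(G)$ be the set of primes which divide the order of the centre, or the Dynkin index, of a simple factor of the simply connected group attached to $G$. For instance, $\Pi(E_8)=\{2,3,5\}$.

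\begin{theorem}\label{thm:gersten}
Let $A$ be a semilocal $\Q$-algebra, and $G$ a split reductive group. Assume that
$$H^i(A,\mu_n^{\otimes(i-1)})\longrightarrow\prod_{x\in\Spec A}H^i(k(x),\mu_n^{\otimes(i-1)})$$
is injective for all $i\geq2$ and all $n$ with prime factors in $\Pi(G)$. Then every pointwise trivial $G$-torsor over $A$ is trivial.
\end{theorem}

This applies to quotients of smooth varieties by finite groups of order prime to $\Pi(G)$ (Corollary \ref{cor:quotient}).

Serre \cite{Ser} asked whether a torsor of index one over a field is trivial. For split groups without a factor $E_8$ the answer is positive in characteristic $0$, by a case-by-case analysis (see Black \cite{Bla}). For those groups Theorem \ref{thm:main} can be deduced from this fact and \cite{Ces}, by lifting to a smooth algebra. A related result for quadratic forms is Springer's theorem over semilocal rings \cite{GN}. The essential new case of Theorem \ref{thm:main} is therefore $E_8$, where to our knowledge Serre's question is open. We do not answer that question, and we do not treat non-split groups. What we show is that its answer is not needed: once a torsor is trivial over the residue fields, the index is the only further obstruction.

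The proof of Theorem \ref{thm:main} is the same for all types. We lift a torsor $E$ of index one to a smooth scheme $S$, where it need no longer be pointwise trivial. As in the work of Smirnov--Vishik \cite{SV}, we consider the \v{C}ech nerve of $E\to S$, and the diagram
$$S\longleftarrow|E^{\bullet+1}|\longrightarrow B_{\mathrm{Nis}}G.$$
Having index one makes the left arrow an equivalence after $\Pb^1$-stabilisation. A theorem of Bachmann and Yakerson \cite{BY,Bac} allows us to conclude that the right arrow extends to $S$ up to $\Ab^1$-homotopy. The tower used for this is a variant of the refined Postnikov towers of Asok--Bachmann--Hopkins \cite{ABH}. On the original scheme we obtain local sections of $E$ which agree up to coherent polynomial homotopies.

It remains to turn these into an actual section. For smooth schemes this is part of the affine representability theory of Asok--Hoyois--Wendt \cite{AHW2}. Their argument relies on homotopy invariance, which fails for singular schemes. We replace it by a Nisnevich form of Quillen's patching theorem \cite{Qui}, valid for all Noetherian rings (Proposition \ref{prop:patching}).

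\section{A reminder of ad\`eles and torsors}

Rings are commutative. A semilocalisation of a ring is its localisation at finitely many primes. Split reductive groups are viewed as group schemes over $\Z$. Cohomology is \'etale unless stated otherwise.

\subsection{Recollection}

We will use the following results on torsors.

\begin{theorem}\label{thm:known}
Let $G$ be a split, semisimple, simply connected group.
\begin{itemize}
\item[(a)] (\cite{Ces}, \cite[Theorem 1.2]{CF}) If $R$ is a semilocalisation of a smooth algebra over $\Z$ or over a field, then every generically trivial $G$-torsor over $R$ is trivial.
\item[(b)] (\cite[Section 4]{CF}) For any ring $A$, a $G$-torsor on $\Pb^1_A$ which is trivial along the section $\infty$ is trivial on $\Ab^1_A$.
\item[(c)] (Quillen patching, see \cite[Section 3.2]{AHW2}) A $G$-torsor over $A[t_1,\dots,t_n]$ is pulled back from $A$ if this is so after localising at each maximal ideal of $A$.
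\item[(d)] (Milnor patching, see \cite[Proposition 3.1]{Liu}) If $A=A_1\times_{A_0}A_2$, with $A_1\to A_0$ surjective, then $BG(A)\simeq BG(A_1)\times_{BG(A_0)}BG(A_2)$.
\end{itemize}
\end{theorem}

Let $G$ be split reductive, with Borel subgroup $B$. Over a semilocal ring all $B$-torsors are trivial. Thus a $G$-torsor $E$ over such a ring is trivial if and only if the flag scheme $E/B$ has a section. This gives a reduction to simply connected groups. Let $G^{\mathrm{sc}}\to G^{\mathrm{ad}}$ be the simply connected cover of the adjoint group. Its kernel $\mu$ is a product of groups $\mu_n$.

\begin{lemma}\label{lemma:sc}
Let $E$ be a $G$-torsor over a semilocal ring $A$, and $\delta(E)\in H^2_{\mathrm{fppf}}(A,\mu)$ the boundary of the induced $G^{\mathrm{ad}}$-torsor. If $\delta(E)=0$, there is a $G^{\mathrm{sc}}$-torsor which is trivial over exactly the same semilocal $A$-algebras as $E$.
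\end{lemma}

\begin{proof}
The induced $G^{\mathrm{ad}}$-torsor lifts to $G^{\mathrm{sc}}$, and any lift has the same flag scheme as $E$.
\end{proof}

\subsection{Pointwise trivial torsors}

Let $G$ be split reductive. Since $G$-torsors are smooth, a pointwise trivial torsor is trivial over the henselisation of each local ring. On a Noetherian scheme it is therefore the same as a Nisnevich-locally trivial torsor.

\begin{proposition}\label{prop:cocycles}
For a Noetherian scheme $X$, the groupoid $[G(\Ab^1_X)^{\mathrm{cocycle}}/G(\Ab^0_X)]$ is equivalent to the groupoid of pointwise trivial $G$-torsors on $X$.
\end{proposition}

\begin{proof}
By \cite[Paragraph 3.2.4]{Gro}, $G$-torsors on $X$ are equivalent to descent data for $G$-torsors over $\Ab^\bullet_X$. The quotient groupoid consists of the descent data whose underlying torsor over $\Ab^0_X=\prod_x\widehat{\mathcal O}_x$ is trivial. We may decompose this product according to a finite affine cover of $X$. As a torsor $E$ is affine over $X$, we obtain $E(\Ab^0_X)=\prod_xE(\widehat{\mathcal O}_x)$. By Hensel's lemma this set is non-empty exactly when $E$ is pointwise trivial.
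\end{proof}

\begin{example}\label{ex:node}
There is a complex surface whose local ring $A$ at an ordinary double point is factorial \cite{PS}. By \cite[Section 1]{Br}, the kernel of $H^2(A,\Gm)\to H^2(\operatorname{Frac}A,\Gm)$ is $\operatorname{Cl}(A^h)/\operatorname{Cl}(A)=\Z/2$. An Azumaya algebra in the non-zero class defines a non-trivial $\mathrm{PGL}_n$-torsor. It is trivial at the generic point, hence at the points of height one. It is trivial at the closed point as well.
\end{example}

\begin{lemma}\label{lemma:limit}
Let $E$ be a $G$-torsor over a ring $R$, and $A$ an $R$-algebra over which $E$ is pointwise trivial. Then $E$ is pointwise trivial over a finitely generated $R$-subalgebra of $A$.
\end{lemma}

\begin{proof}
The residue field at a prime $\mathfrak p\subset A$ is the filtered colimit of the rings $(A/I)_f$, with $I\subset\mathfrak p$ finitely generated and $f\notin\mathfrak p$. So $E$ has a section over one of them. The constructible topology is compact, hence finitely many of the schemes $\Spec(A/I)_f$ obtained in this way cover $\Spec A$. These schemes, the sections, and the covering property descend to a finitely generated subalgebra.
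\end{proof}

\subsection{Lifting to smooth algebras}

For a semilocal ring $A$, let $\widetilde A$ be the henselisation of the polynomial ring $\Z[T_a\mid a\in A]$ along the kernel of its surjection to $A$. This kernel lies in the Jacobson radical of $\widetilde A$, so $\widetilde A$ is semilocal.

\begin{lemma}\label{lemma:lift}
\begin{itemize}
\item[(a)] The ring $\widetilde A$ is a filtered colimit of rings $R_\lambda$, with flat transition maps. Each $R_\lambda$ is the semilocalisation of a smooth $\Z$-algebra at the primes lying under the maximal ideals of $A$.
\item[(b)] Let $C$ be a finite $\widetilde A$-algebra. Every point of a smooth affine $C$-scheme with values in $C\otimes_{\widetilde A}A$ lifts to $C$.
\item[(c)] Finite \'etale algebras and $G$-torsors over $A$ lift to $\widetilde A$, uniquely up to isomorphism.
\item[(d)] The rings $\widetilde A$ and $A$ have the same cohomology with torsion coefficients.
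\end{itemize}
\end{lemma}

\begin{proof}
The henselisation is a filtered colimit of \'etale algebras over polynomial rings in finitely many variables, with smooth transition maps. Localising gives (a). Assertion (b) is \cite[Tag 07M7]{Sta}, since finite algebras over henselian pairs are henselian. The part of (c) about \'etale algebras is standard. For torsors, embed $G$ in $\mathrm{GL}_N$. As $A$ is semilocal, every $G$-torsor comes from an $A$-point of $\mathrm{GL}_N/G$, which is smooth and affine \cite{Alp}. Now apply (b) to this scheme, and to schemes of isomorphisms. Assertion (d) is Gabber's theorem \cite{Gab}.
\end{proof}

\section{Polynomial homotopies on singular schemes}

In this section $G$ is split, semisimple and simply connected.

\subsection{Quillen patching in the Nisnevich topology}

We write $t=(t_1,\dots,t_n)$. If $P$ is a torsor over $A[t]$, and $a$ is an $n$-tuple of elements of an $A$-algebra, then $P(a)$ denotes the pullback along $t\mapsto a$. The second step of the following proof is Quillen's dilation trick, in the form given to it by Liu \cite[Lemma 3.3]{Liu}.

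\begin{proposition}\label{prop:patching}
Let $A$ be a Noetherian ring, and $P$ a $G$-torsor over $A[t]$ such that $P(0)$ is trivial. If $P$ is trivial over $A^h_\m[t]$ for every maximal ideal $\m\subset A$, then $P$ is trivial.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:known}(c) we may assume that $A$ is local, with maximal ideal $\m$. Then $P$ has a trivialisation $\tau$ over $B[t]$, for a standard \'etale neighbourhood
$$B=A[y]_e/(\phi).$$
Here $\phi,e\in A[y]$, the polynomial $\phi$ is monic, $\phi(0)\in\m$, and $e(0)\notin\m$. We will use $\tau$ to build a torsor on the projective line with coordinate $y$.

\emph{Step 1: filling in a pole.} Since $B$ is \'etale over $A$, there is an \'etale $A[y]_e$-algebra $C$ with $C/\phi=B$, which receives an $A$-algebra map from $B$ \cite[Tag 07M7]{Sta}. Let $t'$ be a second $n$-tuple of variables, and put $R=A[y,t']$. Over $C_\phi[t',t]$ the trivialisation $\tau$ gives an isomorphism
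$$\gamma\colon P(t'+t/\phi)\xrightarrow{\ \simeq\ }P(t').$$
It is the identity at $t=0$. After the substitution $t\mapsto\phi t$ it is defined over $C[t',t]$. We use $\gamma$ to glue the torsor $P(t'+t/\phi)$ over $R_{e\phi}[t]$ to the torsor $P(t')$ over $C[t',t]$. This gives a torsor $Q(t',t)$ over $R_e[t]$, with an identification $Q(t',0)\simeq P(t')$ and isomorphisms
\begin{equation}\label{eq:Q}
Q(t',t)[1/\phi]\simeq P(t'+t/\phi),\qquad Q(t',\phi t)\simeq P(t'+t).
\end{equation}
Both agree with that identification at $t=0$.

\emph{Step 2: dilation.} Let $D=R\times_{R_e}R_e[t]$, where $R_e[t]\to R_e$ is evaluation at $0$. By Theorem \ref{thm:known}(d), the torsors $P(t')$ over $R$ and $Q$ over $R_e[t]$ define a torsor over $D$. For the same reason the isomorphisms \eqref{eq:Q} extend to $D_\phi$ and to $D$, respectively. The ring $D$ is the colimit of copies of the polynomial ring $R[w]$, $w=(w_1,\dots,w_n)$, where the $N$-th copy maps to $D$ by $w\mapsto t/e^N$. Torsors and their isomorphisms are of finite presentation. Hence for large $N$ there is a torsor $Q_N$ over $R[w]$ with
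$$Q_N(t',w)[1/\phi]\simeq P(t'+e^Nw/\phi),\qquad Q_N(t',\phi w)\simeq P(t'+e^Nw).$$

\emph{Step 3: the projective line.} Choose $c\in A[y]$ such that $\psi=e^N+c\phi$ has degree smaller than $\deg\phi$. The torsor $Q'(t)=Q_N(ct,t)$ over $A[t][y]$ satisfies
$$Q'(t)[1/\phi]\simeq P(t\psi/\phi),\qquad Q'(\phi t)\simeq P(\psi t).$$
The function $\psi/\phi$ is regular on $\Pb^1_A\setminus V(\phi)$ and vanishes at $\infty$. The first isomorphism thus extends $Q'$ to a torsor on $\Pb^1_{A[t]}$, whose restriction to $\infty$ is the trivial torsor $P(0)$. By Theorem \ref{thm:known}(b), $Q'$ is trivial. By the second isomorphism, so is $P(\psi(y)t)$. We set $y=0$. Since $\psi(0)\equiv e(0)^N$ modulo $\m$, the element $\psi(0)$ is a unit, and $P$ is trivial.
\end{proof}

\subsection{Descent for spaces of sections}

Let $\Delta^\bullet$ be the co-simplicial scheme of algebraic simplices, so that $\Delta^n\simeq\Ab^n$.

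\begin{definition}
For a scheme $Y$ and an affine scheme $T$ over a common base, $\Sing Y(T)$ denotes the simplicial set $[n]\mapsto Y(T\times\Delta^n)$. If $T=\Spec A$ we write $\Sing Y(A)$.
\end{definition}

This simplicial set is non-empty if and only if $Y(T)$ is.

\begin{proposition}\label{prop:excision}
Let $E$ be a $G$-torsor over a Noetherian ring $A$. Let $f\in A$, and let $A\to B$ be \'etale with $A/f\simeq B/f$. Then $\Sing E(A)$ is the homotopy fibre product of $\Sing E(A_f)$ and $\Sing E(B)$ over $\Sing E(B_f)$.
\end{proposition}

\begin{proof}
The simplicial group $\Gamma=\Sing G(A_f)\times\Sing G(B)$ acts on $\Sing G(B_f)$ by $g\mapsto g_1^{-1}gg_2$. Let $O$ be the orbit of $1$. We claim that $O$ is a union of connected components. It suffices to show that a simplex with a vertex in $O$ lies in $O$. After acting by a vertex of $\Gamma$, such a simplex is an element $g\in G(B_f[t])$ with $g(0)=1$. Glue the trivial torsors over $A_f[t]$ and $B[t]$ along $g$. The result satisfies the hypotheses of Proposition \ref{prop:patching}, so it is trivial. This means that $g$ lies in $O$.

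If $E(A_f)$ or $E(B)$ is empty, there is nothing to prove. Otherwise we choose sections over $A_f$ and $B$, and let $c\in G(B_f)$ be their ratio. Consider the map
$$q\colon\Gamma\to\Sing G(B_f),\qquad(g_1,g_2)\mapsto g_1^{-1}cg_2.$$
Its fibre over $1$ is $\Sing E(A)$, and its homotopy fibre over $1$ is the homotopy fibre product. If $c\notin O$, the image of $q$ is disjoint from $O$, and both are empty. If $c\in O$, then $q$ is a principal fibration onto a union of components. Hence it is a Kan fibration, and the two fibres agree.
\end{proof}

We write $E^{\bullet+1}$ for the \v{C}ech nerve of a torsor $E$ over its base.

\begin{corollary}\label{cor:descent}
Let $E$ be a pointwise trivial $G$-torsor over a Noetherian ring $A$. Then the map $\Sing E(A)\to\Tot\Sing E(E^{\bullet+1})$ is an equivalence.
\end{corollary}

\begin{proof}
Consider $\Sing E$ as a presheaf on smooth affine $A$-schemes. It is contractible on the empty scheme, and Proposition \ref{prop:excision} applies to every object of the site. By \cite[Proposition 2.3.2 and Theorem 3.2.5]{AHW1}, a presheaf with these two properties satisfies Nisnevich descent. The map $E\to\Spec A$ has Nisnevich-local sections, so it generates a covering sieve.
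\end{proof}

\section{Local triviality and adelic uniformisation}

\subsection{Proof of the Local Triviality Theorem}

Until Paragraph \ref{sub:conclusion}, $k$ is a perfect field and $G$ is split, semisimple and simply connected. The results from motivic homotopy theory which we use are stated in Appendix \ref{app}.

\subsubsection{A stable equivalence}

\begin{definition}
A torsor over a scheme $S$ has \emph{fibrewise index one} if, for every $s\in S$, it is split by finite separable extensions of $k(s)$ whose degrees have greatest common divisor $1$.
\end{definition}

A torsor of index one has fibrewise index one.

\begin{lemma}\label{lemma:stable}
Let $S$ be a smooth affine $k$-scheme, and $E$ a $G$-torsor over $S$ of fibrewise index one. Then $|E^{\bullet+1}|\to S$ is a $\Pb^1$-stable equivalence.
\end{lemma}

\begin{proof}
Let $C\in\SH(S)$ be the cofibre of the map from the suspension spectrum of $|E^{\bullet+1}|_+$ to the unit. It suffices to show that $C=0$, since we may then apply the forgetful functor $\SH(S)\to\SH(k)$. By Theorem \ref{thm:stable}(a) we may replace $S$ by the spectrum of a residue field $\kappa$.

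Let $L/\kappa$ be a finite separable extension splitting $E$. Over $L$ the \v{C}ech nerve is contractible, so $C\wedge\Spec L_+=0$. The trace of an endomorphism of $\Spec L_+$ factors through the smash product of $\Spec L_+$ with its dual. By Theorem \ref{thm:stable}(b), the forms $\operatorname{Tr}_{L/\kappa}\langle a\rangle$ therefore act on $C$ by zero.

Let $J\subset\GW(\kappa)$ be the ideal generated by these forms, for all such $L$ and all $a\in L^\times$. Let $h$ be the hyperbolic plane. We have $h\cdot\operatorname{Tr}_{L/\kappa}\langle1\rangle=[L:\kappa]h$, so $h\in J$. One of the fields $L=\kappa(x)$ has odd degree $d$. The linear form which sends $1$ to $1$, and $x,\dots,x^{d-1}$ to $0$, equals $\operatorname{Tr}_{L/\kappa}(a\,\cdot)$ for some $a$. By Scharlau's classical computation, $\operatorname{Tr}_{L/\kappa}\langle a\rangle$ is the sum of $\langle1\rangle$ and a metabolic form. Thus $J$ is the unit ideal, and $C=0$.
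\end{proof}

\subsubsection{Effective spaces}

Let $\Tc\subset\SH^{S^1}(k)$ be the localising subcategory generated by the spectra $\Gm\wedge\Sigma^\infty T_+$, for $T$ smooth over $k$. It is a tensor ideal. We call a strictly $\Ab^1$-invariant sheaf $M$ \emph{birational} if its contraction $M_{-1}$ vanishes.

\begin{definition}
A pointed motivic space $\Zc$ is called \emph{effective} if $\Sigma^\infty\Zc$ lies in $\Tc$.
\end{definition}

The cofibre of a map of effective spaces is effective. We need a few more permanence properties.

\begin{lemma}\label{lemma:effective}
\begin{itemize}
\item[(a)] A pointed space is effective if and only if its reduced Nisnevich cohomology with coefficients in every birational sheaf vanishes.
\item[(b)] If $N\in\Tc$ and $\pi_iN=0$ for $i\leq0$, then $\Omega^\infty N$ is effective.
\item[(c)] Let $P'\to P\to K$ be a fibre sequence with $K$ connected. If $P$ and $\Omega K$ are effective, then so is $P'$.
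\end{itemize}
\end{lemma}

\begin{proof}
(a) The right orthogonal of $\Tc$ consists of the spectra $Z$ with $\Omega_{\Gm}Z=0$. By Theorem \ref{thm:morel}(b), these are the spectra whose homotopy sheaves are all birational. A spectrum lies in $\Tc$ if and only if it has no non-zero maps to any such $Z$. For a connective source we may replace $Z$ by its connective cover, which is the limit of its Postnikov tower.

(b) For connected spectra $V$, the Goodwillie tower of $\Sigma^\infty\Omega^\infty V$ is functorial in $V$ and has layers $(V^{\wedge j})_{h\Sigma_j}$, $j\geq1$. The map to its $j$-th stage is at least $j$-connected (see \cite{Kuh}). We apply this to the presheaf $T\mapsto\tau_{\geq1}N(T)$ and sheafify. After $\Ab^1$-localisation all layers lie in $\Tc$. Now use (a).

(c) The space $P$ is the realisation of the \v{C}ech nerve $P'\times(\Omega K)^\bullet$. Modulo $\Tc$, the simplicial spectrum $\Sigma^\infty(P'\times(\Omega K)^\bullet)_+$ is constant. So $\Sigma^\infty P'\to\Sigma^\infty P$ is an equivalence modulo $\Tc$.
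\end{proof}

The next result is close to the conservativity theorem of \cite{BY,Bac} and to the towers of \cite{ABH}. We include a proof of the form that we need.

\begin{proposition}\label{prop:local}
Let $\Zc$ be a simply connected, effective motivic space. Then $\Map(-,\Zc)$ sends $\Pb^1$-stable equivalences to equivalences.
\end{proposition}

\begin{proof}
Call a space \emph{local} if it satisfies the conclusion. Local spaces are closed under limits, and infinite loop spaces of objects of $\SH(k)$ are local. We construct a tower of maps $\Zc\to P_n$, $n\geq1$, with the following properties: $P_n$ is simply connected, effective and local, and the fibre $F_n$ of $\Zc\to P_n$ is $n$-connected. Smooth schemes have finite Nisnevich cohomological dimension, so $\Zc$ will be the limit of this tower, and hence local.

We start with $P_1=*$. Given $P_n$, let $C_n$ be the cofibre of $\Zc\to P_n$. It is effective. By Theorem \ref{thm:morel}(a) it is $(n+1)$-connected, and
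$$\pi_{n+1}F_n\simeq\pi_{n+2}C_n\simeq\pi_{n+2}\Sigma^\infty C_n.$$
The spectrum $N=\Sigma^{-n-2}\Sigma^\infty C_n$ is a connective object of $\Tc$. Let $N\to H$ be its truncation into the heart of the $t$-structure of Theorem \ref{thm:heart}. Then $\pi_0N\simeq\pi_0H$, the sheaf $\pi_1H$ is birational, and the space $K=\Omega^\infty\Sigma^{n+2}H$ is local.

We define $P_{n+1}$ as the fibre of $P_n\to C_n\to K$. It is simply connected and local, and it is effective by Lemma \ref{lemma:effective}(b) and (c). The map $\Zc\to P_n$ lifts canonically to $P_{n+1}$, and we obtain a fibre sequence
$$F_{n+1}\to F_n\to\Omega K.$$
The last two spaces are $n$-connected, and the map between them is an isomorphism on $\pi_{n+1}$. So $F_{n+1}$ is $n$-connected, and $M=\pi_{n+1}F_{n+1}$ is a quotient of $\pi_{n+2}\Omega K=\pi_1H$. In particular $M$ is birational.

By Theorem \ref{thm:morel}(a), $M$ is also the lowest homotopy sheaf $\pi_{n+2}$ of the effective space $C_{n+1}$. Thus $\operatorname{Hom}(M,M)=\widetilde H^{n+2}(C_{n+1},M)=0$. We conclude that $M=0$, that is, $F_{n+1}$ is $(n+1)$-connected.
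\end{proof}

Let $B_{\mathrm{Nis}}G$ be the stack of Nisnevich-locally trivial $G$-torsors on smooth $k$-schemes, and $\Bc$ its $\Ab^1$-localisation.

\begin{lemma}\label{lemma:BG}
The motivic space $\Bc$ is simply connected and effective.
\end{lemma}

\begin{proof}
Over a local ring, the points of $G$ are generated by the root subgroups. Hence the sheafification of $\Sing G$ is connected, and its classifying space is simply connected. The $\Ab^1$-localisation of the latter is $\Bc$, so Theorem \ref{thm:morel}(a) gives the first assertion.

A dense open immersion $U\subset T$ of smooth $k$-schemes induces an equivalence $\Sigma^\infty U_+\to\Sigma^\infty T_+$ modulo $\Tc$. To see this, stratify $T\setminus U$ by smooth subschemes with trivial normal bundles, and apply homotopy purity. The big cell is a dense open subset both of $G$ and of an affine space. Thus $\Sigma^\infty G_+$ is equivalent to the unit modulo $\Tc$. The same then holds for all powers of $G$, and for $\Bc=|G^\bullet|$.
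\end{proof}

\subsubsection{Comparison with a locally trivial torsor}

\begin{proposition}\label{prop:comparison}
Let $S$ be a smooth affine $k$-scheme, and $E$ a $G$-torsor over $S$ of fibrewise index one. There is a Nisnevich-locally trivial $G$-torsor $E'$ over $S$ such that, for $I=\Isom(E',E)$, the space $\Tot\Sing I(E^{\bullet+1})$ is non-empty.
\end{proposition}

\begin{proof}
The torsor $E$ is trivial over each term of its \v{C}ech nerve. Its pullbacks therefore define a point of $\Tot B_{\mathrm{Nis}}G(E^{\bullet+1})$, and hence of $\Tot\Bc(E^{\bullet+1})$. By Lemma \ref{lemma:stable}, Proposition \ref{prop:local} and Lemma \ref{lemma:BG}, the map
$$\Bc(S)\to\Tot\Bc(E^{\bullet+1})$$
is an equivalence. By Theorem \ref{thm:AHW}, every component of $\Bc(S)$ contains a Nisnevich-locally trivial torsor. So there is such a torsor $E'$, and a path from $E'$ to $E$ in $\Tot\Bc(E^{\bullet+1})$.

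Let $T$ be a term of the \v{C}ech nerve. By Theorem \ref{thm:AHW} again, $\Bc(T)$ is the realisation of the simplicial groupoid $B_{\mathrm{Nis}}G(T\times\Delta^\bullet)$, whose simplicial set of isomorphism classes is constant. For such a simplicial groupoid, realisation commutes with forming path spaces. Thus the natural map from $\Sing I(T)$ to the space of paths from $E'$ to $E$ in $\Bc(T)$ is an equivalence. Totalisation commutes with path spaces as well, so our path gives the required point.
\end{proof}

\begin{corollary}\label{cor:equal}
In the situation of Proposition \ref{prop:comparison}, let $R$ be a semilocalisation of $\Gamma(S,\mathcal O_S)$, and $A$ any $R$-algebra. If $E$ is pointwise trivial over $A$, then it is trivial over $A$.
\end{corollary}

\begin{proof}
By Lemma \ref{lemma:limit} we may assume that $A$ is Noetherian. The torsor $E'$ is generically trivial, hence trivial over $R$ by Theorem \ref{thm:known}(a). So $I\simeq E$ over $R$. Base change to $A$ shows that $\Tot\Sing E(E_A^{\bullet+1})$ is non-empty. By Corollary \ref{cor:descent}, so is $\Sing E(A)$.
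\end{proof}

\subsubsection{End of the proof}\label{sub:conclusion}

Corollary \ref{cor:equal} deals with rings containing a field. In mixed characteristic we apply it to the fibres of positive characteristic, and then glue.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The conditions are clearly necessary. Let $E$ be pointwise trivial and of index one. Restriction and corestriction show that $\delta(E)=0$. By Lemma \ref{lemma:sc} we may therefore assume that $G$ is semisimple and simply connected.

By Lemma \ref{lemma:lift}, the torsor $E$, the finite \'etale algebras which split it, and the sections over these algebras all lift to one of the rings $R=R_\lambda$. We keep the notation $E$ for the lift. We spread these data out over a smooth affine $\Z$-scheme $S$, of whose coordinate ring $R$ is a semilocalisation. Let $N$ be the product of the primes which are not invertible in $A$. There are finitely many, and $R[1/N]$ is a $\Q$-algebra.

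\emph{The fibres of positive characteristic.} For each $p\mid N$, Corollary \ref{cor:equal} applies to $S_{\mathbb F_p}$ and the map $R/p\to A/p$. Thus $E$ has a section over $A/N$. This section lifts to $\widetilde A/N$ by Lemma \ref{lemma:lift}(b). After enlarging $\lambda$, and changing $S$ accordingly, it is defined over $R/N$. By \cite[Tag 07M7]{Sta} there are an \'etale $R$-algebra $R'$ with $R'/N=R/N$, and a section $s\in E(R')$.

\emph{The fibre of characteristic $0$.} Proposition \ref{prop:comparison}, applied to $S_\Q$, provides a torsor $E'$ and a point
$$\theta\in\Tot\Sing I(E_\Q^{\bullet+1}),\qquad I=\Isom(E',E).$$
Let $\theta^0$ be its image in $\Sing I(E_\Q)$. We choose a vertex $\iota$ in the component of $s^*\theta^0\in\Sing I(R'[1/N])$. It is an isomorphism $E'\simeq E$ over $R'[1/N]$. Glueing $E'$ over $R[1/N]$ to $E$ over $R'$ along $\iota$, we obtain a torsor $E''$ over $R$. It is generically trivial, hence trivial by Theorem \ref{thm:known}(a). Consequently the $R$-scheme $I''=\Isom(E'',E)$ is isomorphic to $E$. By construction, $I''$ agrees with $I$ over $R[1/N]$, and $\iota$ extends to a section of $I''$ over $R'$.

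\emph{Glueing.} By Lemma \ref{lemma:limit} we may replace $A$ by a finitely generated $R$-subalgebra over which $E$ is pointwise trivial. Put $A'=A\otimes_RR'$. By Corollary \ref{cor:descent}, the base change of $\theta$ to $A[1/N]$ comes from a point $\bar\theta\in\Sing I''(A[1/N])$. The restriction of $\bar\theta$ to $A'[1/N]$ can be computed by pulling back first to $E$ and then along $s$. It therefore lies in the component of $\iota$. So $\bar\theta$ and the extension of $\iota$ define a point of the homotopy fibre product of $\Sing I''(A[1/N])$ and $\Sing I''(A')$ over $\Sing I''(A'[1/N])$. By Proposition \ref{prop:excision}, $\Sing I''(A)$ is non-empty. Since $I''\simeq E$, the torsor $E$ has a section.
\end{proof}

\subsection{Cohomological criteria}

\subsubsection{Invariants over fields}

Let $G$ be split, simple and simply connected. Known results provide a finite list of invariants $a_1,\dots,a_m$ of $G$-torsors over fields of characteristic $0$, with the following properties.
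\begin{itemize}
\item[(i)] The class $a_j(E)$ is defined whenever $a_1(E),\dots,a_{j-1}(E)$ vanish. It lies in a group $H^{d_j}(-,\mu_{n_j}^{\otimes(d_j-1)})$, where $d_j\geq3$ and the prime factors of $n_j$ belong to $\Pi(G)$.
\item[(ii)] The invariants are compatible with field extensions and vanish on trivial torsors.
\item[(iii)] If all $a_j(E)$ vanish, then $E$ has index one.
\end{itemize}

For types $A$ and $C$ the list is empty, since all torsors over fields are trivial. For $G_2$, $F_4$, $E_6$ and $E_7$ it consists of the Rost invariant \cite{GMS}, whose kernel is trivial for these split groups \cite{Gar}.

A $\mathrm{Spin}_n$-torsor defines a quadratic form $q$ of dimension $n$. Put $q'=q$ for even $n$, and $q'=q\perp\langle-1\rangle$ for odd $n$. The class of $q'$ lies in the third power of the fundamental ideal of the Witt ring. We take the invariants $e_d(q')\in H^d(-,\Z/2)$ with $8\leq2^d\leq n+1$. If they vanish, then $q'$ is hyperbolic, by the Milnor conjecture \cite{OVV} and the Arason--Pfister theorem \cite{AP}. The flag variety then has a point, so the torsor is trivial.

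For $E_8$ we take the Rost invariant $r$ and Semenov's invariant $u\in H^5(-,\Z/2)$. The greatest common divisor of the degrees of the splitting fields has no prime factor larger than $5$ \cite{Tot}. If $r=0$, it is prime to $3$ and $5$ by Chernousov's theorems \cite{Ch1,Ch2}, and it is odd if and only if $u=0$ \cite{Sem}.

\subsubsection{Invariants over semilocal rings}

We extend these invariants to a $G$-torsor $E$ over a semilocal $\Q$-algebra $A$. By Lemma \ref{lemma:lift} we may lift $E$ to the rings $R_\lambda$, for large $\lambda$. These are semilocalisations of smooth $\Q$-algebras. The Bloch--Ogus--Gabber theorem \cite{CHK} says that their cohomology with coefficients in $\mu_n^{\otimes i}$ injects into that of the total fraction ring, and that the image consists of the classes without residues at primes of height one.

Assume that $a_1,\dots,a_{j-1}$ vanish at the generic points of $R_\lambda$. The completion of $R_\lambda$ at a prime of height one has the form $\kappa[[\pi]]$, and over this ring $E$ is pulled back from $\kappa$. The cohomology of $\kappa$ injects into that of $\kappa((\pi))$. Hence $a_1,\dots,a_{j-1}$ vanish on $E_\kappa$, and $a_j(E_{\kappa((\pi))})$ comes from $\kappa$. In particular it has no residue. Therefore $a_j$ extends to a unique class on $R_\lambda$.

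The transition maps are flat, so these classes are compatible as $\lambda$ grows. They define a class on $\widetilde A$, and we let $a_j(E)$ be its restriction to $A$. If $a_j(E)=0$, then by Lemma \ref{lemma:lift}(d) the class vanishes on some $R_\lambda$, and the construction continues with $a_{j+1}$.

\begin{lemma}\label{lemma:points}
If $E$ is trivial at $x\in\Spec A$, and $a_j(E)$ is defined, then $a_j(E)$ restricts to zero on $k(x)$.
\end{lemma}

\begin{proof}
Pull the class on $R_\lambda$ back to the total space of $E$. It vanishes at the generic points, because $E$ is trivial there. By the Bloch--Ogus theorem it vanishes on every local ring of the total space. The map $\Spec k(x)\to\Spec R_\lambda$ factors through one of these.
\end{proof}

The following statement contains Theorem \ref{thm:E8}.

\begin{theorem}\label{thm:invariants}
Let $G$ be split, simple and simply connected, and $A$ a semilocal $\Q$-algebra. A $G$-torsor $E$ over $A$ is trivial if and only if it is pointwise trivial and $a_1(E)=\dots=a_m(E)=0$.
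\end{theorem}

\begin{proof}
If $E$ is trivial, then so is its lift, and the invariants vanish. Conversely, assume that they vanish. Then they vanish on some $R_\lambda$. We spread $E$ out over a smooth affine $\Q$-scheme $S$ with the same generic points as $R_\lambda$. By (iii), the generic fibres of the smooth projective morphism $E/B\to S$ have zero-cycles of degree one. Every point of $S$ is reached from a generic point through a chain of discrete valuation rings, given by a regular system of parameters. Specialising along such chains, we find a zero-cycle of degree one on every fibre. So $E$ has fibrewise index one, and Corollary \ref{cor:equal} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gersten}]
Let $E$ be pointwise trivial. The class $\delta(E)$ vanishes at all points, so it is zero by the hypothesis for $i=2$. By Lemma \ref{lemma:sc} we may assume that $G$ is simply connected, and then that it is simple. Lemma \ref{lemma:points} and the hypothesis show in turn that $a_1(E),\dots,a_m(E)$ vanish. We conclude by Theorem \ref{thm:invariants}.
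\end{proof}

\subsubsection{Uniformisation on singular schemes}

Proposition \ref{prop:cocycles} and Theorem \ref{thm:main} combine to the following statement.

\begin{corollary}
Let $X$ be a Noetherian scheme and $G$ a split reductive group. A cocycle in $G(\Ab^1_X)$ defines a Zariski-locally trivial torsor if and only if that torsor has index one over every local ring of $X$.
\end{corollary}

For a class of singular varieties the condition is automatic.

\begin{corollary}\label{cor:quotient}
Let $G$ be a split reductive group, and $X$ a normal variety over a field of characteristic $0$. Assume that there is a finite surjection $X'\to X$ from a smooth variety, of degree prime to all elements of $\Pi(G)$. Then $[G(\Ab^1_X)^{\mathrm{cocycle}}/G(\Ab^0_X)]$ is the groupoid of Zariski-locally trivial $G$-torsors on $X$. If moreover the ground field is algebraically closed and the singularities of $X$ are isolated, then every generically trivial $G$-torsor on $X$ is Zariski-locally trivial.
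\end{corollary}

\begin{proof}
Let $A$ be a local ring of $X$, and $A'$ the semilocal ring of $X'$ above it. Consider a class on $A$ as in Theorem \ref{thm:gersten}, which vanishes at the generic point. It vanishes on $A'$ by the Bloch--Ogus--Gabber theorem. Since $A$ is normal, there is a trace map whose composition with restriction is multiplication by the degree \cite[Expos\'e XVII, 6.2]{SGA}. The degree is invertible on the coefficients, so the class is zero. Thus Theorem \ref{thm:gersten} applies, and the first assertion follows from Proposition \ref{prop:cocycles}.

Now let $E$ be generically trivial. The flag scheme $E/B$ is proper, so by specialisation it has a point over the residue field of every regular point of $X$. Under the additional hypotheses, the residue fields of the singular points are algebraically closed. Hence $E$ is pointwise trivial.
\end{proof}

\appendix
\section{Results from motivic homotopy theory}\label{app}

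Let $k$ be a perfect field. A motivic space is an $\Ab^1$-invariant Nisnevich sheaf of spaces on smooth $k$-schemes. The $\infty$-category $\SH^{S^1}(k)$ is defined in the same way with sheaves of spectra, and $\SH(k)$ is obtained from it by inverting $\Gm$. The functors $\Sigma^\infty$ and $\Omega^\infty$ refer to $\SH^{S^1}(k)$, and $\omega\colon\SH(k)\to\SH^{S^1}(k)$ is the right adjoint to $\Gm$-stabilisation. A map of spaces is a \emph{$\Pb^1$-stable equivalence} if it becomes an equivalence in $\SH(k)$ after adding a base point. Connectivity refers to the homotopy sheaves $\pi_i$.

The following results are due to Morel \cite{Mo1,Mo2}. The last assertion of (a) follows from the preceding ones and the classical Hurewicz theorems, applied stalkwise.

\begin{theorem}[Morel]\label{thm:morel}
\begin{itemize}
\item[(a)] The homotopy sheaves of an object of $\SH^{S^1}(k)$, and those of a pointed motivic space in degrees $\geq2$, are strictly $\Ab^1$-invariant. The $\Ab^1$-localisation of an $n$-connected sheaf of spaces or spectra is $n$-connected. If $n\geq1$ and $\pi_{n+1}$ is strictly $\Ab^1$-invariant, then localisation does not change it. In particular, if a map of simply connected motivic spaces has $n$-connected fibre $F$, with $n\geq1$, then its cofibre $C$ is $(n+1)$-connected, and $\pi_{n+1}F\simeq\pi_{n+2}C\simeq\pi_{n+2}\Sigma^\infty C$.
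\item[(b)] Contraction $M\mapsto M_{-1}$ is an exact functor on strictly $\Ab^1$-invariant sheaves, and $\pi_i(\Omega_{\Gm}N)\simeq(\pi_iN)_{-1}$ for $N\in\SH^{S^1}(k)$.
\end{itemize}
\end{theorem}

The category $\Tc$ is denoted by $\SH^{S^1}(k)(1)$ in \cite{BY}, and its $t$-structure is constructed in Section 6 of that article. The description of the heart was conjectured there and proven in \cite{Bac}. We combine it with Levine's theorem \cite{Lev} that $\omega$ commutes with effective covers. See also \cite[Section 2]{ABH}.

\begin{theorem}[Bachmann--Yakerson, Bachmann, Levine]\label{thm:heart}
The category $\Tc$ carries a $t$-structure with the following properties. An object $N$ is connective if and only if $\pi_iN=0$ for $i<0$. It is co-connective if and only if $(\pi_iN)_{-1}=0$ for $i>0$. Every object of the heart is of the form $\omega(D)$ with $D\in\SH(k)$.
\end{theorem}

The next theorem is proven in \cite{AHW1,AHW2} for infinite fields, and in \cite{AHW3} for finite fields.

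\begin{theorem}[Asok--Hoyois--Wendt]\label{thm:AHW}
Let $G$ be split, semisimple and simply connected, and $T$ a smooth affine $k$-scheme. Then $H^1_{\mathrm{Nis}}(T,G)\to H^1_{\mathrm{Nis}}(T\times\Delta^n,G)$ is bijective for all $n$, and $|B_{\mathrm{Nis}}G(T\times\Delta^\bullet)|\to\Bc(T)$ is an equivalence.
\end{theorem}

\begin{theorem}\label{thm:stable}
\begin{itemize}
\item[(a)] (\cite[Proposition B.3]{BH}) Let $S$ be a Noetherian scheme of finite dimension. An object of $\SH(S)$ vanishes if its pullback to every residue field vanishes.
\item[(b)] (Morel, and Hoyois \cite{Hoy}) For a field $\kappa$, the endomorphism ring of the unit of $\SH(\kappa)$ is the Grothendieck--Witt ring $\GW(\kappa)$. For $L/\kappa$ finite separable, $\Spec L_+$ is dualisable, and the endomorphism given by $\langle a\rangle\in\GW(L)$ has trace $\operatorname{Tr}_{L/\kappa}\langle a\rangle$.
\end{itemize}
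\end{theorem}

\section{Notation}

\begin{tabular}{p{2.2cm}p{11.5cm}}
$\Ab^\bullet_X$ & Beilinson's co-simplicial ring of ad\`eles\\
$E^{\bullet+1}$ & \v{C}ech nerve of a torsor $E$ over its base\\
$|-|$, $\Tot$ & homotopy colimit of a simplicial object, homotopy limit of a co-simplicial object\\
$\Sing Y(T)$ & simplicial set of sections of $Y$ over $T\times\Delta^\bullet$\\
$\widetilde A$, $R_\lambda$ & henselian lift of $A$, and its approximations (Lemma \ref{lemma:lift})\\
$\Bc$ & $\Ab^1$-localisation of $B_{\mathrm{Nis}}G$\\
$\Tc$ & localising subcategory of $\SH^{S^1}(k)$ generated by $\Gm$-suspensions\\
$\Pi(G)$ & set of primes defined before Theorem \ref{thm:gersten}
\end{tabular}

\end{document}
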